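\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dn}{{\rm dn}}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}

\title{Coexistence of Self-Trapping and Oscillations in a Double Square Well without a High Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that permanent self-trapping and periodic exchange of power between the wells coexist, at equal power and equal energy, in the Gross-Pitaevskii equation with a double square well. The barrier need not be high and the power need not be small. For almost every barrier and almost every power with broken symmetry, the energy of the symmetric state is the exact threshold. Below it all solutions are self-trapped, and at almost every energy above it there are exact periodic solutions of both kinds. At large power, and for a set of energies of positive density, the oscillating solution can be chosen to transfer nearly all the power.
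\end{abstract}

\maketitle

\section{Introduction}

Light in two coupled nonlinear waveguides either swings between them or stays in one of them \cite{jensen}. The same two regimes, Josephson oscillation and self-trapping, were predicted \cite{smerzi} and observed \cite{albiez} for a Bose-Einstein condensate in a double well. Both systems obey the Gross-Pitaevskii equation (GPE).

The usual description keeps two modes. In that model the power and the energy determine the regime, so coexistence at equal values of both is impossible. For the full GPE, symmetry breaking of the ground state is well established \cite{afgst,kksw}, and two-mode orbits are known to be shadowed for long, even exponentially long, times \cite{bs,mw,pp,gmw}. These shadowing theorems need weak tunneling or a neighborhood of the bifurcation point, and they cover finite times. Higher modes have been studied in few-mode models \cite{gillet}.

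For the double square well, Khomeriki, Leon, Ruffo and Wimberger \cite{klrw} reported that the two regimes coexist at the same power and energy. Their evidence was a simulation, together with the closeness of the energies of the symmetric and asymmetric stationary states. Here we prove coexistence for all time, find its exact energy threshold, and show that it has no upper energy limit. The mechanism is that one high mode can store any amount of energy while carrying almost no power. The difficulty is to show that this energy never leaks back, which is a small divisor problem.

Our result differs from the earlier ones in having no small parameter in the potential or in the power. The only large parameter is the index of the excited mode, which we are free to choose. The analysis of separated resonant sites goes back to Craig and Wayne \cite{cw}; see \cite{kp,gp} for small solutions of nonlinear Schr\"odinger equations and \cite{bkm} for large ones in nearly integrable equations. High modes serve as a source of smallness in \cite{dk,bg}. The idea of replacing Newton's method by an ordinary fixed point comes from \cite{delort,as}, and we implement it with weighted norms.

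\section{Stationary Solutions and the Energy Threshold}

We consider
\begin{equation}
i\psi_z=H\psi-|\psi|^2\psi,\qquad H=-\partial_x^2+V(x),\qquad \psi(z,\pm L)=0, \label{gpe}
\end{equation}
where $V=V_0>0$ for $|x|<l$ and $V=0$ for $l<|x|<L$. The length $L$ is fixed, and a \emph{barrier} is a pair $(l,V_0)$ with $0<l<L$. The power, energy and imbalance are
\[
P=\int|\psi|^2dx,\qquad E=\int\Big(|\psi_x|^2+V|\psi|^2-\frac{|\psi|^4}{2}\Big)dx,\qquad Z=\int\sgn(x)|\psi|^2dx .
\]
Solutions in $H^1_0$ are global and conserve $P$ and $E$. A solution is \emph{self-trapped} if $\inf_z|Z(z)|>0$. It is \emph{periodic} if
\begin{equation}
\psi=e^{-i\beta z}v,\qquad v=\sum_{k\in\mathbb Z}v_k(x)e^{-ik\omega z},\qquad \sum_k e^{\sqrt{|k|}}\|v_k\|_\infty<\infty, \label{per}
\end{equation}
with real $v_k$. Equation \eqref{gpe} then reads
\begin{equation}
(k\omega+\beta-H)v_k+(|v|^2v)_k=0 . \label{fourier}
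\end{equation}
A periodic solution is \emph{oscillating} if $|\psi(z+\pi/\omega,x)|=|\psi(z,-x)|$ and $Z\not\equiv0$. Its imbalance changes sign after each half period.

A stationary state is a real $\Phi\ne0$ with $H\Phi-\Phi^3=\beta\Phi$. It is \emph{nondegenerate} if the system
\begin{equation}
(H-\beta-3\Phi^2)f=b\Phi,\qquad \int\Phi f\,dx=0,\qquad f(\pm L)=0 \label{nd}
\end{equation}
has only the solution $(f,b)=0$. Let $E_a(P)$ be the minimum of $E$ at power $P$, and $E_+(P)$ the minimum over even functions. They are attained at nonnegative stationary states $\Phi_a$ and $\Phi_+$. We say that the \emph{symmetry is broken} if $E_a<E_+$.

\begin{theorem}
(i) For every barrier, all solutions with $E<E_+(P)$ are self-trapped, and the symmetry is broken for all large $P$.

(ii) For almost every barrier and almost every $P$ with broken symmetry, there is a self-trapped periodic solution of power $P$ at almost every energy $E>E_a(P)$, and an oscillating solution of power $P$ at almost every energy $E>E_+(P)$.
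\end{theorem}

Part (ii) will follow from a statement valid for every barrier.

\begin{theorem}
Fix a barrier. There is a null set of powers outside which the following holds. Let $\Phi$ be a nondegenerate stationary state of power $P$. For almost every $E>E(\Phi)$ and every $\eta>0$ there is a periodic solution of power $P$ and energy $E$ with $\sup_{z,x}\big||\psi|-|\Phi|\big|<\eta$. If $\Phi$ is even and $l\neq L/2$, nondegeneracy among even $f$ suffices, and the solution can be taken oscillating.
\end{theorem}

These oscillations have small amplitude. Large ones exist at high energy. Let $\mathbb K,\mathbb E$ be the complete elliptic integrals of modulus $\kappa$.

\begin{theorem}
Fix any barrier and any $P>\pi^2/2L$, and define $\kappa$ by $P=2\mathbb K\mathbb E/L$. For every $\eta>0$ there is a set of energies of positive lower density in $(0,\infty)$ at which an oscillating solution of power $P$ satisfies
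\begin{equation}
\max_z\frac{Z(z)}{P}\ge\frac{1-\sqrt{1-\kappa^2}}{\mathbb E}-\eta. \label{contrast}
\end{equation}
The fraction on the right tends to $1$ as $P\to\infty$.
\end{theorem}

\emph{Proof of Theorem 1(i).} The even functions $\psi(z,\pm|x|)$ have powers $P\pm Z$, and the mean of their energies is $E$. Hence
\[
2E\ge E_+(P+Z)+E_+(P-Z).
\]
Since $E_+$ is continuous, $E<E_+(P)$ keeps $Z$ away from zero. This is the counterpart of the two-mode criterion \cite{smerzi}. In particular $Z(\Phi_a)\neq0$ when the symmetry is broken.

For large $P$ we use the concentration argument of \cite{afgst}. On the line with $V=0$ the minimal energy is $-P^3/48$, and minimizing sequences converge to the soliton up to translation and phase \cite{cl}. A truncated soliton placed in one well gives $E_a\le-P^3/48+o(1)$. Hence $\int V\Phi_a^2=o(1)$, and $P^{-1}\Phi_a(x/P)$ is a minimizing sequence at unit power. Thus $\Phi_a^2/P$ concentrates near a single point, which cannot stay in a compact part of the barrier. So $|Z(\Phi_a)|/P\to1$, and no ground state is even. $\square$

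\begin{lemma}
For almost every $(l,V_0,P)$, all stationary states of power $P$ that are neither even nor odd are nondegenerate, and all even ones are nondegenerate among even functions.
\end{lemma}

\emph{Proof.} Solve the stationary equation with $\Phi(-L)=0$, $\Phi'(-L)=\alpha$. For even states use $\Phi(0)=\alpha$, $\Phi'(0)=0$ instead. Put $F(\alpha,\beta,l,V_0)=\Phi(L)$. We claim that $\nabla F\ne0$ at the states in question. They then lie on a three-dimensional manifold, and the critical points of its map to $(l,V_0,P)$ are the degenerate states. Sard's theorem gives the lemma.

Suppose $\nabla F=0$. Then $u=\partial_\alpha\Phi$ solves $(H-\beta-3\Phi^2)u=0$ with $u(\pm L)=0$. By Green's formula, the vanishing of the other three derivatives means
\[
\int_{-L}^L\Phi u\,dx=\int_{-l}^l\Phi u\,dx=0,\qquad (\Phi u)(l)+(\Phi u)(-l)=0 .
\]
The function $W=\Phi'u'-\Phi''u$ takes constant values $W_\pm$ in the wells and $W_0$ in the barrier. Its jumps are $W_\pm-W_0=V_0(\Phi u)(\pm l)$, so $W_++W_-=2W_0$. Integrating
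\[
(2\Phi'u-\Phi u')'=W+2(V-\beta)\Phi u
\]
gives $2LW_0=0$.

If $\Phi$ is not constant in the barrier, $u$ is there a nonzero multiple of $\Phi'$. This is impossible for even $\Phi$ and $u$. In the other case it gives $\Phi(l)^2=\Phi(-l)^2$. The first integral $\Phi'^2+(\beta-V)\Phi^2+\Phi^4/2$ then has the same value in both wells, so $|\Phi'(L)|=|\Phi'(-L)|$. By uniqueness $\Phi$ is even or odd, a contradiction.

If $\Phi$ is constant in the barrier, it is even. There $u$ is a multiple of $\cos(\sqrt2\,\Phi x)$, which cannot both vanish at $x=l$ and have zero mean. $\square$

Theorem 1(ii) follows by applying Theorem 2 to $\Phi_a$ and to $\Phi_+$. It remains to prove Theorems 2 and 3.

\section{Periodic Solutions beyond the Two Mode Approximation}

Put $c=(\pi/2L)^2$ and $\theta=\pi(x+L)/2L$. Let $q=V+q_1$, with $q_1'$ Lipschitz, and let $\bar q$ be the mean of $q$. The normalized Dirichlet eigenpairs of $-\partial_x^2+q$ satisfy
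\begin{gather}
\varphi_m=L^{-1/2}\sin m\theta+O(m^{-1}),\qquad \nu_m=cm^2+\bar q+r_m+O(m^{-2}), \label{asy}\\
r_m=(-1)^{m+1}\frac{V_0}{\pi m}\sin\frac{m\pi l}{L}. \nonumber
\end{gather}
To see this, write $\varphi_m=R\sin\vartheta$ and $\varphi_m'=\tau R\cos\vartheta$ with $\tau^2=\nu_m$. Then $\vartheta'=\tau-(q/\tau)\sin^2\vartheta$ and $R'/R=O(1/\tau)$. This gives the first formula, $\vartheta=m\theta+O(1/m)$, and
\[
m\pi=2L\tau-\frac{L\bar q}{\tau}+\frac1{2\tau}\int q\cos2\vartheta\,dx .
\]
Integration by parts turns the last integral into $-(2\tau)^{-1}\int\sin(2m\theta)\,dq+O(m^{-2})$, and the two jumps of $V$ produce $r_m$.

\emph{Truncation.} We first restrict \eqref{fourier} to $|k|\le K$, with all estimates uniform in $K$. For a truncated solution define
\begin{equation}
P=\sum_k\|v_k\|_2^2,\qquad J=\sum_kk\|v_k\|_2^2,\qquad E=\beta P+\omega J+\frac12\Big\langle\int|v|^4dx\Big\rangle, \label{EJ}
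\end{equation}
where the brackets denote the average over $z$. For a solution of the full system, multiplying \eqref{fourier} by $v_k$ and summing shows that these $P$ and $E$ are the power and the energy.

Suppose that a pair $(P,E)$ is attained for infinitely many $K$, with $\beta$, $\omega$ and the sum in \eqref{per} bounded. Each $v_k$ is then bounded in $H^2$, so a subsequence converges to a periodic solution with these $P$ and $E$. By Fatou's lemma, a lower bound on the measure of the attained values in a bounded region passes to the limit.

\emph{Sites.} Both constructions involve a large integer $n$, a scalar parameter $p$, and equations of the form $(k\omega-A)h_k+N_k(h,p)=0$. Here $A$ is a Schr\"odinger operator with eigenpairs $(\nu_m,\varphi_m)$. The component along $\varphi_m$ is
\begin{equation}
d_sh_s+N_s=0,\qquad d_s=k\omega-\nu_m,\qquad s=(k,m). \label{site}
\end{equation}
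A fixed finite set of sites $s$, the \emph{core}, is treated separately. Any other site is \emph{resonant} if $|d_s|\le\delta$.

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. Set $\chi_s=1$ on the core and $\chi_s=\chi(d_s/\delta)$ elsewhere. Given amplitudes $y_s$ supported on the core and the resonant sites, we solve
\begin{equation}
h_s=y_s-(1-\chi_s)N_s/d_s \label{cut}
\end{equation}
and call $G_s(y,p,\omega)$ the resulting value of $N_s$. Then \eqref{site} is equivalent to
\begin{equation}
d_sy_s+\chi_sG_s=0. \label{red}
\end{equation}
We allow complex coefficients by reading $(\bar h)_k$ as $h_{-k}$ and taking all pairings bilinear. The nonlinear terms are then holomorphic.

\emph{Weights.} We use the norms $\sum_kw(k)\|h_k\|_\infty$ and $\sum_sw(k)|y_s|$. The basic weight is $w_0(j)=e^{\sqrt{|j|}}$. For $k\ne0$ we also use a weight with a peak at $\pm k$,
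\[
w_k(j)=w_0(j)\exp\Big(\tfrac12\max\big\{0,\ |k|^{1/22}-\big||j|-|k|\big|^{1/2}\big\}\Big).
\]
For $|j'|\le|j|$ we have $\sqrt{|j+j'|}\le\sqrt{|j|}+(\sqrt2-1)\sqrt{|j'|}$, and the second exponent changes by at most $\frac12\sqrt{|j'|}$ between $j$ and $j+j'$. Since $\sqrt2-\frac12<1$, all these weights, and their quotients by $\langle j\rangle=1+|j|$, satisfy $w\ge1$ and $w(j+j')\le Cw(j)w(j')$ with one constant $C$. Products are therefore bounded uniformly in all these norms. Unless stated otherwise the weight is $w_0$.

In each construction we shall verify two properties, with $\delta$ and $\rho$ lying between $1/(Cn)$ and $C$.

(S) A resonant site has $|k|\ge n^{1/4}$, and $\big||k|-|k'|\big|\ge|k|^{1/11}$ for every other resonant or core site $(k',m')$.

(R) For $w=w_0$ and for every $w=w_j$, system \eqref{cut} has a solution that is holomorphic on $\|y\|_w<\rho$, $|p|<\rho^2$, and $C^1$ in $\omega$. It is real for real data and does not depend on the weight. On core and resonant sites,
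\[
w(k)|G_s|\le\delta\rho/50,\qquad w(k)|\partial_\omega G_s|\le\langle k\rangle\rho/50 .
\]

For resonant $s$ let $y^{s}$ be $y$ with the entry $y_s$ set to zero. Write $G_s=f_s+\sigma_sy_s$, where $f_s=G_s(y^s)$ and $\sigma_s$ is the mean of $\partial G_s/\partial y_s$ on the segment from $y^s$ to $y$. Put $D_s=d_s+\chi_s\sigma_s$. The notation $O(n^{-\infty})$ means smaller than every negative power of $n$.

\begin{lemma}
Assume (S) and (R), with $n$ large. Take real core amplitudes of norm at most $\rho/4$ and real $|p|\le\rho^2/2$. The resonant amplitudes $y'$ can be chosen as a function of these data and of $\omega$, with norm and local Lipschitz constant $O(n^{-\infty})$, so that \eqref{red} holds off the core whenever
\begin{equation}
|D_s|\ge|k|^{-10}\quad\text{for all resonant }s. \label{dio}
\end{equation}
Suppose also that the data are functions of $\omega$ on an interval of length at most $1$, with Lipschitz constants polynomial in $n$, and that their variation contributes $O(1)$ to $d\sigma_s/d\omega$. Then \eqref{dio} fails on a set of $\omega$ of measure $O(n^{-9/4})$.
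\end{lemma}

\emph{Proof.} On $\|y\|\le\rho/2$, Cauchy's estimate gives
\[
|\sigma_s|\le\delta/25,\qquad |\partial_\omega\sigma_s|\le\langle k\rangle/25 .
\]
It also bounds the derivatives of $\sigma_s$ in $y$ and $p$ by powers of $n$. By (S), $y^s$ has the same norm for $w_k$ as for $w_0$. Applying (R) with the weight $w_k$ gives
\[
w_0(k)|f_s|\le\delta\rho\,\exp\big(-\tfrac12|k|^{1/22}\big).
\]
The first derivatives of $f_s$ obey the same bound, up to powers of $n$ and $k$. Since $n\le|k|^4$, the map
\[
y_s\mapsto-\frac{\chi_sf_sD_s}{\max\{D_s^2,\,|k|^{-20}\}}
\]
has norm and Lipschitz constant $O(n^{-\infty})$ in all variables. Let $y'$ be its fixed point. Under \eqref{dio} it satisfies $D_sy_s+\chi_sf_s=0$, which is \eqref{red}. For fixed $K$, a small change of $\omega$ creates no new resonant site, and $\chi_s$ vanishes where a site ceases to be resonant. Thus $y'$ is locally Lipschitz in $\omega$.

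Condition \eqref{dio} can fail at $s$ only in the interval where $|d_s|\le\delta/2$. There $\chi_s=1$, and $D_s$ is monotone with slope at least $|k|/2$ in modulus. So $s$ excludes a length at most $4|k|^{-11}$. Only $O(|k|)$ values of $m$ can be resonant for a given $k$, and summing over $|k|\ge n^{1/4}$ finishes the proof. $\square$

One observation will help to verify (S). If two resonant sites have $k\ne k'$, $k$ large and $\nu_m$ of order $k\omega$, then $|k-k'|\omega\ge|\nu_m-\nu_{m'}|-2\delta\ge c_1m$. Hence
\begin{equation}
|k-k'|\ge c_1\sqrt{k/\omega}. \label{sep}
\end{equation}
Here and below $c_1$ denotes a positive constant that may change from line to line.

\section{Self-Trapping and Oscillations at Prescribed Energy}

We now prove Theorem 2. Let $\Phi$ have propagation constant $\beta_0$ and power $P_0$. Put $v=\Phi+h$, $\beta=\beta_0+b$ and $P=P_0+p$. For $k\neq0$ we obtain \eqref{site} with
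\[
A=H-\beta_0-2\Phi^2,\qquad N_k=bh_k+\Phi^2h_{-k}+Q_k,\qquad Q=\Phi(2h\bar h+h^2)+h^2\bar h .
\]
The harmonic $k=0$ is not counted among the sites. Its equation and the power constraint are
\begin{equation}
(A-\Phi^2)h_0-b\Phi=bh_0+Q_0,\qquad 2\int\Phi h_0=p-\sum_k\int h_k^2 . \label{static}
\end{equation}
By nondegeneracy the left side is invertible, and its inverse is compact from $L^2\times\mathbb C$ to $L^\infty\times\mathbb C$.

The core is the single site $(1,n)$, with amplitude $a$. We set
\[
I=a^2,\qquad \delta=\frac{V_0}{10\pi n},\qquad\rho=\varepsilon n^{-1/2},\qquad|\omega-\nu_n|\le n^{-4/3}.
\]
We choose $\varepsilon$ small first and then $n$ large. Constants that multiply a displayed power of $\varepsilon$ do not depend on $\varepsilon$, and terms that vanish as $n\to\infty$ are absorbed into them.

In the oscillating case we take $n$ even, so that $\varphi_n$ is odd. We then work in the class $h_k(-x)=(-1)^kh_k(x)$, which all our maps preserve.

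\emph{Choice of the mode.} Let $t=\bar q/c$, where $q$ is the potential of $A$. We impose two conditions on $n$. The first is $|\sin(n\pi l/L)|\ge\frac12$. The second is that for $1\le j\le2n^{1/4}$ the number $jt$ is either an integer or at distance at least $\frac12n^{-1/2}$ from the integers.

The integers satisfying the first condition have bounded gaps, and so do the even ones if $l\ne L/2$. The second condition holds for all large $n$ if $t$ is rational. If $t$ is irrational, let $B$ be a large denominator of a convergent of $t$. Then $jt$ is at distance at least $1/2B$ from the integers for $1\le j<B$, so the condition holds for $B^2\le n\le B^3$. Infinitely many $n$ are therefore available.

To prove (S), note that resonant sites have $k\ge2$, and that there is at most one for each $k$. Consider two resonant or core sites with $k-k'=j\in[1,2n^{1/4}]$. Subtracting their divisors and using \eqref{asy} gives
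\[
\big|c(jn^2-m^2+m'^2+jt)+jr_n-r_m+r_{m'}\big|\le(2+o(1))\delta .
\]
The terms containing $r$ are $O(n^{-3/4})$, so the second condition forces the first bracket to vanish. Now $|r_n|\ge5\delta$ and $|r_m|\le(10+o(1))\delta/\sqrt k$. If the lower site is the core, the left side is
\[
|(j+1)r_n-r_m|\ge(10-10/\sqrt2-o(1))\delta ,
\]
which is a contradiction. Hence all resonant sites have $k>n^{1/4}$. For two of them $r_m,r_{m'}=o(\delta)$, which contradicts $|jr_n|\ge5\delta$. Resonant sites are thus more than $n^{1/4}$ apart. This proves (S) for $k\le n^{5/2}$, and \eqref{sep} proves it for larger $k$.

\emph{Elimination of the other sites.} For $k\ge1$ let $m_k=\sqrt{k\omega/c}+O(1)$ label an eigenvalue nearest to $k\omega$. Split $h=X+u+h_0$, where $X_k=x_k\varphi_{m_k}$ for $k\ge1$ and $u$ contains all other sites. The $\varphi_m$ are uniformly bounded. On the sites of $u$, the norm of $(k\omega-A)^{-1}$ from $L^2$ to $L^\infty$ is therefore at most $C(\sum_md_s^{-2})^{1/2}$. This is $O(n^{-1})$ for $k\ge1$ and $O(n^{-3/2})$ for $k\le-1$.

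The terms of $Q$ that are quadratic in $X$ act on the sites $(k,m_k)$ through the integrals
\begin{equation}
\int\Phi\,\varphi_{m_i}\varphi_{m_j}\varphi_{m_{i+j}}\,dx=O(n^{-1}),\qquad i,j\ge1. \label{triple}
\end{equation}
The bound follows from \eqref{asy} and one integration by parts. Indeed $\sqrt i+\sqrt j-\sqrt{i+j}\ge2-\sqrt2$, so every combination $\pm m_i\pm m_j\pm m_{i+j}$ exceeds $n/2$ in modulus.

Regard \eqref{cut} and \eqref{static} as a fixed point equation on the ball
\begin{equation}
\|x\|<8\rho,\qquad\|u\|<n^{-5/4}\rho,\qquad\|h_0\|_\infty+|b|<M\rho^2, \label{ball}
\end{equation}
for any of our weights. The new $(h_0,b)$ is at most $C\rho^2$, with $C$ independent of $M$ for large $n$, and we take $M=4C$. The part of $N$ with $k<0$ is $O(\rho)$, and the part with $k>0$ is $O(\rho^2)$. So the new $u$ is $O(n^{-3/2}\rho)$. By \eqref{triple}, the components of $N$ on the sites $(k,m_k)$ have norm at most
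\begin{equation}
C\big(\rho^3+n^{-5/4}\rho+n^{-1}\rho^2\big)\le C\varepsilon^2\delta\rho . \label{near}
\end{equation}
The new $x$ therefore satisfies $\|x-y\|\le C\varepsilon^2\rho$.

Rescale the norm so that \eqref{ball} is the unit ball. Our holomorphic map sends it into the ball of radius $1/4$. By Cauchy's estimate it contracts the latter by a factor $1/3$. The fixed point is unique and holomorphic in $(y,p)$, and uniqueness makes it independent of the weight.

When $\omega$ varies slightly, the labels $m_k$ can be kept fixed. Where two labels are possible, both amplitudes are $O(n^{-3/2}\rho)$, so by uniqueness both choices give the same solution. Differentiation in $\omega$ multiplies the bounds on the multipliers in \eqref{cut} by at most $C\langle k\rangle/\delta$, and on the sites of $u$ by at most $C\langle k\rangle/n$. We apply the contraction estimate with the weight $w/\langle k\rangle$. The $\omega$-derivative of the fixed point then has rescaled norm at most $C\varepsilon^2/\delta$. With \eqref{near} this gives $w(k)|\partial_\omega G_s|\le C\varepsilon^4\langle k\rangle\rho$. Thus (R) holds for small $\varepsilon$.

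\emph{The frequency.} Let $(\dot\Phi,\dot\beta)$ solve $(A-\Phi^2)\dot\Phi=\dot\beta\Phi$ and $2\int\Phi\dot\Phi=1$. Set $y'=0$ for the moment, and let $|a|<\rho/e$ and $|p|<\rho^2$ be complex. Then $h=a\varphi_ne^{-i\omega z}+O(\varepsilon^2\rho)$, so $Q_0=2I\Phi\varphi_n^2+O(\varepsilon^2\rho^2)$. Since $\varphi_n^2$ tends weakly to $1/2L$, Eq.~\eqref{static} gives
\[
h_0=(p-I)\dot\Phi+O(\varepsilon^2\rho^2),\qquad b=(p-I)\dot\beta-I/L+O(\varepsilon^2\rho^2).
\]
Using \eqref{triple} again, the core component of $N$ is
\[
G_{(1,n)}=a\Big(b+4\int\Phi h_0\varphi_n^2+I\int\varphi_n^4\Big)+O(\varepsilon^2\rho^3).
\]
The symmetry $h_k\to(-1)^kh_k$ shows that $G_{(1,n)}$ is odd in $a$. So $g=G_{(1,n)}/a$ is holomorphic in $(I,p)$. Since $\int\varphi_n^4\to3/4L$, Schwarz's lemma gives
\begin{equation}
g=(p-I)\Big(\dot\beta+\frac1L\Big)-\frac I{4L}+O(\varepsilon^2\rho^2),\qquad|\partial_\omega g|\le C\varepsilon^4 . \label{g}
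\end{equation}
At $I=p=0$ the linearized system gives $g=\int\varphi_n\Phi^2\,\partial_ah_{-1}=O(n^{-3/2})$.

Now take real $I$ of order $n^{-2}$ and real $p=O(n^{-2})$. Restore $y'$ from Lemma 2, which changes $g$ and its Lipschitz constant by $O(n^{-\infty})$. The core equation $\omega=\nu_n-g$ is a contraction on $|\omega-\nu_n|\le n^{-4/3}$. Cauchy's estimate for the remainder in \eqref{g} shows that its solution is Lipschitz in $(I,p)$, uniformly in $n$, and that
\begin{equation}
\frac{d\omega}{dI}=\frac1{4L}+O(\varepsilon^2)\qquad\text{on each line }p-I={\rm const}. \label{twist}
\end{equation}
This slope is nonzero whatever the barrier and the state $\Phi$.

The same symmetry gives $\partial_a\sigma_s=0$ at $y=0$. Hence $|\partial_a\sigma_s|\le C\delta\rho^{-2}\|y\|=O(a)$, and also $|\partial_p\sigma_s|\le C\delta\rho^{-2}=O(1)$. Lemma 2 therefore applies on each line. It shows that we have an exact solution of the truncated system, except for a set of $I$ of length $O(n^{-9/4})$.

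\emph{The attained energies.} Fix $E(\Phi)<E_1<E_2$. Put $e_1=(E_1-E(\Phi))/2$ and $e_2=2(E_2-E(\Phi))$, and consider the rectangle
\[
e_1\le\nu_nI\le e_2,\qquad\nu_n|p|\le e_2 .
\]
Schwarz's lemma gives $\|h-a\varphi_ne^{-i\omega z}\|\le C\varepsilon^2a$. Hence $h=O(1/n)$ and $J=I(1+O(\varepsilon^2))$, and \eqref{EJ} becomes
\[
E=E(\Phi)+\nu_nI\,(1+O(\varepsilon^2))+o(1).
\]
At fixed $p$, the derivative of $(h,b)$ in $I$ is $O(n)$ for the weight $w_0/\langle k\rangle$. So $E$ is a Lipschitz function of $I$ with constant $O(n^2)$, and its range contains $[E_1,E_2]$.

By Fubini's theorem, the length of the excluded set of $I$, averaged over $p$, is $O(n^{-9/4})$. The measure of the energies missed in $[E_1,E_2]$, averaged over $p$, is therefore $O(n^{-1/4})$. This bound survives the limit $K\to\infty$.

In the oscillating case we must still show that $Z\not\equiv0$. Its first harmonic is $Z_1=\sum_k\int\sgn(x)v_{k+1}v_k\,dx$. Schwarz's lemma and \eqref{ball} give $u=O(n^{-9/4})$. For $y'=0$ the even harmonics of $h$ are even in $a$ and vanish at $a=p=0$, so they are $O(n^{-3/2})$. Thus
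\[
Z_1=2a\int_0^L\Phi\varphi_n\,dx+o(n^{-2}).
\]
Integration by parts gives $\nu_n\int_0^L\Phi\varphi_n=\Phi(0)\varphi_n'(0)+O(1)$. Here $\Phi(0)\ne0$, because $\Phi'(0)=0$. Also $|\varphi_n'(0)|=\tau R(0)$ is of order $n$. Hence $|Z_1|\ge c_1n^{-2}$, uniformly in $K$.

Finally, let $\mathcal O$ be a ball from a countable base of $C[-L,L]$, and let $E_1,E_2$ be rational. Consider the pairs $(P,E)$ attained by periodic solutions with $|\psi(z,\cdot)|\in\mathcal O$ for all $z$. In the oscillating case keep only oscillating solutions. By the compactness used in Sec.~III this set is $\sigma$-compact, hence measurable. Let $\Gamma(P)$ be the measure of the energies in $[E_1,E_2]$ that it misses at power $P$.

There are countably many such functions $\Gamma$, so almost every $P_0$ is a Lebesgue point of all of them. If $|\Phi|\in\mathcal O$ and $E(\Phi)<E_1$, we have shown that the mean of $\Gamma$ over $|P-P_0|\le e_2/\nu_n$ tends to zero along our sequence of $n$. Hence $\Gamma(P_0)=0$. This proves Theorem 2, and with it Theorem 1. $\square$

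\section{Oscillations of Large Amplitude}

We now prove Theorem 3. Let $(\lambda_m,\varphi_m)$ be the eigenpairs of $H$, and take
\[
h=v,\quad\beta=\lambda_n+p,\quad A=H-\lambda_n,\quad N=pv+|v|^2v,\quad\omega=2cn+\Omega,\quad|\Omega|\le\Omega_0\le\tfrac12 .
\]
The core consists of the sites $(k,n+k)$ with $|k|\le K_0$, and $\delta=cK_0^2/2$. We choose in turn $\rho$ large, $\Omega_0$ small, $K_0$ large and $n$ large. We work in the class where $v_k$ has the parity of $\varphi_n$ times $(-1)^k$. This gives $|\psi(z+\pi/\omega,x)|=|\psi(z,-x)|$.

An interval of length $\delta$ contains $O(\sqrt\delta)$ eigenvalues. The multiplier in \eqref{cut} thus has norm $O(\delta^{-3/4})$ from $L^2$ to $L^\infty$, and its $\omega$-derivative has norm $O(\langle k\rangle\delta^{-7/4})$. For large $K_0$, Eq.~\eqref{cut} is a contraction for all our weights, and (R) follows. The solution differs from $\sum_sy_s\varphi_me^{-ik\omega z}$ by $O(\delta^{-3/4})$.

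\emph{Separation.} For $m=n+j$ we have $d_s=2cn(k-j)+\Omega k-cj^2+O(1)$, where the last term is at most $V_0$. If $|j|\le\sqrt n$, then $|d_s|\le\delta$ forces $k=j$, and then $|k|\le K_0$. Resonant sites therefore have $|m-n|>\sqrt n$ and $|k|\ge\sqrt n/3$.

Suppose that two resonant sites have $k\mp k'=j$ with $|j|\le n^{1/8}$. Subtracting or adding their divisors shows that $m^2-m'^2$ or $m^2+m'^2-2n^2$ equals $2nj+O(1+|j|)$. In the first case $m\ne m'$. There are $O(n^{1/4})$ such integers. By the divisor bound \cite{hw}, each has $O(n^{1/8})$ representations. So $m$ belongs to a set of $O(n^{3/8})$ integers of size $O(n^{9/8})$, which does not depend on $\omega$.

For each such $m$ with $|m-n|>\sqrt n$, the values of $\omega$ with a resonance $(k,m)$ form $O(1+|k|/n)$ intervals of length $2\delta/|k|$. Here $\sqrt n/3\le|k|\le Cn^{5/4}$. Altogether we obtain $O(n^{5/8})$ intervals, of total length $O(n^{-1/8})$. Outside them (S) holds, directly for $|k|\le n^{5/4}$ and by \eqref{sep} for larger $k$.

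Multiply $y'$ by a cutoff in $\omega$, with Lipschitz constant $O(n)$, that vanishes within distance $1/n$ of these intervals and equals $1$ beyond distance $2/n$. Then $y'$ is defined for all $|\Omega|\le\Omega_0$, with norm and Lipschitz constant $O(n^{-\infty})$. We discard the set where the cutoff differs from $1$, which has measure $o(1)$. The measure estimate of Lemma 2 is unaffected.

\emph{The core equations.} Write $y_k$ for the core amplitudes and put $U(\xi)=\sum y_ke^{ik\xi}$. If $k=k_1-k_2+k_3$, then \eqref{asy} gives
\[
\int\varphi_{n+k_1}\varphi_{n+k_2}\varphi_{n+k_3}\varphi_{n+k}\,dx\to\frac{1+\delta_{k_1k_2}+\delta_{k_2k_3}}{4L}.
\]
With $\mu=p+\sum y_k^2/2L$, the core equations and the power constraint become
\begin{equation}
(\mu+\Omega k-ck^2)y_k+\frac{(|U|^2U)_k}{4L}=0,\qquad\sum_ky_k^2=P, \label{env}
\end{equation}
up to errors $O(\delta^{-3/4})+o(1)$. Divide the $k$th equation by $1+k^2$, and complete the core equations by $ck^2y_k=0$ for $|k|>K_0$. They are then equivalent to a perturbation of the infinite system \eqref{env} in the space with weight $w_0$. The norm and the Lipschitz constant of the perturbation, in $(y,\mu,\Omega)$, are arbitrarily small for large $K_0$ and $n$.

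At $\Omega=0$ the system reads $cU''+\mu U+|U|^2U/4L=0$. It has the solutions \cite{bf}
\[
U_0=\gamma\sqrt{8Lc}\;\dn(\gamma\xi,\kappa),\qquad\mu=-c\gamma^2(2-\kappa^2).
\]
The period is $2\pi$ when $\gamma=\mathbb K/\pi$, and then $P=2\mathbb K\mathbb E/L$. This function of $\kappa$ increases from $\pi^2/2L$ to infinity, because
\[
\frac{d(\mathbb K\mathbb E)}{d\kappa}=\frac{\mathbb E^2-(1-\kappa^2)\mathbb K^2}{\kappa(1-\kappa^2)}>0 .
\]
The inequality holds since $\mathbb E/\mathbb K$ is the mean of $\dn^2$ and $\dn(\xi)\,\dn(\xi+\mathbb K)=\sqrt{1-\kappa^2}$.

The linearization of the divided system is Fredholm of index zero. We check that its kernel is trivial. Real $y_k$ correspond to an even real part and an odd imaginary part of $U$. The imaginary part is governed by $L_-=-c\partial_\xi^2-\mu-U_0^2/4L$. Its ground state is $U_0>0$, so it is positive definite on odd functions.

For the real part, the even solutions of the linearized differential equation, with $\mu$ allowed to vary, form a two-dimensional space. It contains the variations with respect to $\gamma$ and $\kappa$. Such a variation is periodic only if it preserves $\mathbb K/\gamma$, and it then preserves $P$ only if both parameters are unchanged. This shows both that these variations span the space and that the kernel is trivial.

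The implicit function theorem now gives a curve $U_\Omega=U_0-i\Omega L_-^{-1}U_0'+O(\Omega^2)$ of solutions of \eqref{env}. It also gives a nearby Lipschitz curve of solutions of the core equations, with Lipschitz constant bounded in $n$. By Lemma 2 these solve the whole truncated system, except for a set of $\Omega$ of measure $o(1)$.

\emph{Energy and imbalance.} Along $U_\Omega$ the quantity $J=\sum ky_k^2$ satisfies
\[
\frac{dJ}{d\Omega}\Big|_{\Omega=0}=\frac1\pi\int_0^{2\pi}U_0'\,L_-^{-1}U_0'\,d\xi>0 .
\]
By \eqref{EJ}, $E=cn^2P+2cnJ+O(1)$, and $E$ is Lipschitz in $\Omega$ with constant $O(n)$. The attained energies therefore fill, up to measure $o(n)$, an interval of length $c_1n$ within distance $O(n)$ of $cn^2P$. The points $cn^2P$ are $O(n)$ apart. After the limit $K\to\infty$, the attained energies thus have positive lower density.

As $n\to\infty$, the density $|\sum y_k\varphi_{n+k}|^2$ tends weakly to $(|U(\theta)|^2+|U(-\theta)|^2)/4L$. Up to an arbitrarily small error we obtain
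\[
\frac{|Z(0)|}{P}=\frac1{\mathbb E}\Big(\int_0^{\mathbb K/2}\dn^2-\int_{\mathbb K/2}^{\mathbb K}\dn^2\Big)=\frac{1-\sqrt{1-\kappa^2}}{\mathbb E},
\]
by the addition formula for the elliptic integral of the second kind \cite{bf}. Since $Z$ changes sign after half a period, this proves \eqref{contrast}. $\square$

\section{Applications to Condensates and Waveguides}

Equation \eqref{gpe} is the continuum model used in \cite{klrw} for optical lattices and waveguide arrays. It also describes a quasi-one-dimensional condensate in a split box. For $\mathcal N$ atoms with scattering length $a_s<0$ and transverse oscillator length $a_\perp$, one has $P=4\mathcal N|a_s|/a_\perp^2$. The condition of Theorem 3 becomes $\mathcal N|a_s|L/a_\perp^2>\pi^2/8$, whatever the barrier. The values $2L=7.5$ and $P=1.44$ of \cite{klrw} satisfy it.

Theorem 1(i) also limits switching. A pulse of the barrier that turns the asymmetric ground state into an oscillating solution must supply an energy of at least $E_+-E_a$. Switching at exactly equal energy can start only from an excited self-trapped solution, and Theorem 1(ii) shows that such solutions exist at almost every energy.

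Both regimes can be nearly complete. We showed in Sec.~II that $|Z(\Phi_a)|/P\to1$ at large power. Fix $\eta>0$ and combine Theorems 2 and 3. For almost every barrier, however low or thin, and almost every large enough $P$, a set of energies of positive lower density carries two solutions of power $P$. One keeps $|Z|>(1-\eta)P$ forever. The imbalance of the other swings periodically beyond $\pm(1-\eta)P$.

\section{Conclusions}

For almost every double square well and almost every power with broken symmetry, self-trapping and periodic oscillation coexist at almost every energy above $E_+$, and at no energy below it. The solutions are exact solutions of the full GPE, and no two-mode approximation is used.

The results have three limits. First, the exceptional null sets are not identified. For a particular barrier, Theorem 2 requires a check of \eqref{nd}, whereas Theorems 1(i) and 3 hold without exception. Second, the oscillations that make the threshold sharp have small amplitude. The large ones of Theorem 3 are fast waves passing over the barrier, and we have not continued the slow tunneling orbits of the two-mode model. Third, we make no claim about stability, which matters for experiments and remains open.

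\end{document}
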